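\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lie}{\mathfrak l}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\title[Quadratic graded Lie algebras]{Quadratic graded Lie algebras and a universal adjoint module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent=0pt
\parskip=4pt

\begin{abstract}
Let $(\g_0,B_0)$ be a quadratic Lie algebra acting on a finite dimensional space $V$. A theorem of Rubenthaler says that, under natural conditions on $V$, the triplets $(\g_0,B_0,V)$ classify the transitive quadratic graded Lie algebras. We give a short, self-contained proof. We let $\Gamma=V^*\oplus\g_0\oplus V$ act on
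$$M=\cdots\oplus (V^*)^{\otimes2}\oplus V^*\oplus\g_0\oplus V\oplus V^{\otimes 2}\oplus\cdots$$
and show that this module has a universal property. That property yields a product and a bilinear form on $M$, and the required Lie algebra is the quotient of $M$ by the radical of the form. Kac's theorems on local Lie algebras are not used.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

All vector spaces are over $\C$. As in \cite{Kac1} and \cite{Ru}, graded Lie algebras $\g=\oplus_{i\in\Z}\,\g_i$ are assumed to have finite dimensional components and to be generated by $\g_{-1}\oplus\g_0\oplus\g_1$. Such an algebra is \emph{quadratic} when it is equipped with a non-degenerate symmetric invariant form $B$ for which $\g_i$ and $\g_j$ are orthogonal unless $i+j=0$.

From $(\g,B)$ one extracts a triplet: the Lie algebra $\g_0$, the restriction $B_0$ of $B$ to it, and the $\g_0$-module $V=\g_1$. The main theorem of Rubenthaler's paper (\cite{Ru}, Theorem 3.5.4) goes in the opposite direction. It attaches a minimal graded Lie algebra to each triplet. It then asserts that, on isomorphism classes, this is a bijection from the triplets with $V$ faithful, $\langle\g_0.V\rangle=V$ and $\langle\g_0.V^*\rangle=V^*$, onto the transitive quadratic graded Lie algebras.

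The proof in \cite{Ru} rests on three results of Kac (\cite{Kac1}, Propositions 4, 5 and 7): the existence of the maximal and minimal algebras, the relation between minimality and transitivity, and the extension of invariant forms. Two further inductions show that the extended form is non-degenerate and that the extended isomorphisms preserve it. Independently, Sasano built the algebra one component at a time inside iterated spaces of linear maps, and then equipped it with a form (\cite{Sa1}, Theorem 2.15 and Proposition 2.18). He also characterized it by the existence of this form (\cite{Sa2}, section 1.2). His results do not assume transitivity.

In these approaches the Lie algebra comes first and the form afterwards. The usual way to extend the form is to write an element as a sum of brackets, give a recursive formula, and then verify both independence of the chosen expression and invariance. See \cite{Kac2}, Theorem 2.2, or more recently \cite{APS}.

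Here we construct a module first. Its components are plain tensor powers, so nothing depends on a choice of expression. Its universal property (Proposition \ref{prop-M}) does the rest. Applied to the dual module it gives the form. Applied to the algebra of endomorphisms it gives the bracket and the Jacobi identity. Applied to a quadratic graded Lie algebra it gives minimality and uniqueness. No induction on the degree is needed after Proposition \ref{prop-M}, and the form is non-degenerate by construction.

We claim only the proof, which we have not found in the literature; the statements on Lie algebras are those of \cite{Ru}, \cite{Sa1} and \cite{Sa2}. Several ingredients are classical. Letting the generators act recursively on a tensor algebra is a standard device (\cite{Kac2}, proof of Theorem 1.2; see also \cite{JLW}, section 4). The modules obtained in that way extend in one direction only, whereas ours extends in both and covers the adjoint module. Each half of it is a free Leibniz algebra in the sense of Loday and Pirashvili \cite{LP}. Mapping a universal module to its dual and dividing by the kernel is the idea behind the Shapovalov form \cite{Sh}.

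The paper is organized as follows.

Section 2.1 contains the definitions and a vanishing lemma for invariant pairings. In section 2.2 we construct the universal module $M$ of an arbitrary local Lie algebra, and in section 2.3 we define its product.

In section 3.1 we recall the local Lie algebra of a triplet. In section 3.2 we obtain the quadratic graded Lie algebra as a quotient of $M$ (Theorem \ref{th-existence}). Section 3.3 proves minimality and uniqueness, and section 3.4 treats transitivity. The bijection is Theorem \ref{th-bijection} in section 3.5.

\section{Local Lie algebras and their modules}

\subsection{Modules and invariant pairings}\hfill

The \emph{local part} of a $\Z$-graded vector space $N$ is $\Gamma(N)=N_{-1}\oplus N_0\oplus N_1$.

\begin{definition}\label{def-local}\hfill

1) A \emph{local Lie algebra} $\Gamma=\g_{-1}\oplus\g_0\oplus\g_1$ consists of a Lie algebra $\g_0$ and two $\g_0$-modules $\g_{\pm1}$, all finite dimensional, together with a $\g_0$-equivariant map $\g_1\otimes\g_{-1}\to\g_0$. These operations are written as one anticommutative bracket $[x,y]$, which is defined for $x\in\g_i$, $y\in\g_j$ and $|i+j|\le1$.

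2) Morphisms of local Lie algebras, and of graded Lie algebras, are the linear maps which preserve degrees and brackets.

3) A graded Lie algebra $\g$ is \emph{minimal} if, for every graded Lie algebra $\h$, each surjective morphism $\Gamma(\h)\to\Gamma(\g)$ has a unique extension to a morphism $\h\to\g$. This property determines $\g$ from $\Gamma=\Gamma(\g)$ up to isomorphism, and one writes $\g=\g_{min}(\Gamma)$.
\end{definition}

Part 1) agrees with Kac's definition, which asks for the Jacobi identity whenever its terms are defined. Indeed, one of the three arguments must then lie in $\g_0$.

Fix a local Lie algebra $\Gamma$. A \emph{homomorphism} from $\Gamma$ to a Lie algebra $\lie$ is a linear map which preserves all the brackets defined in $\Gamma$. A \emph{$\Gamma$-module} is a vector space $N$ with a homomorphism $\Gamma\to\gl(N)$; the action is written $x\cdot a$. The module is \emph{graded} if $N=\oplus_j N_j$ with $\g_i\cdot N_j\subset N_{i+j}$. We need two examples.

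-- If $N$ is a graded module, so is its graded dual $N^*$, where $(N^*)_j=(N_{-j})^*$ and $(x\cdot\xi)(a)=-\xi(x\cdot a)$.

-- A homomorphism $p:\Gamma\to\lie$ makes $\lie$ a module, by $x\cdot u=[p(x),u]$. In particular a graded Lie algebra with local part $\Gamma$ is a graded $\Gamma$-module. It is generated by $\Gamma$ as a module, since it is spanned by the brackets $[x_1,[x_2,\dots,[x_{n-1},x_n]\dots]]$ with $x_k\in\Gamma$.

Let $N,N'$ be graded $\Gamma$-modules and let $E$ be a vector space. An \emph{invariant pairing} is a bilinear map $\beta:N\times N'\to E$ such that
$$\beta(N_i,N'_j)=0\ \text{ for } i+j\ne0,\qquad \beta(x\cdot a,b)+\beta(a,x\cdot b)=0\ \text{ for } x\in\Gamma.$$

\begin{lemma}\label{lem-pairing}
Let $\beta:N\times N'\to E$ be an invariant pairing, and suppose that the module $N$ is generated by its local part.

{\rm 1)} If $\beta$ vanishes on $\Gamma(N)\times\Gamma(N')$, then $\beta=0$.

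{\rm 2)} If $K\subset N'$ is a graded submodule with zero local part, then $\beta(N,K)=0$.
\end{lemma}

\begin{proof}
1) The space $\{a\in N\mid\beta(a,N')=0\}$ is a submodule. It contains $\Gamma(N)$ by the hypothesis and the condition on degrees, so it equals $N$.

2) Apply 1) to the restriction of $\beta$ to $N\times K$.
\end{proof}

\subsection{The universal adjoint module}\hfill

Define $M=M(\Gamma)=\oplus_{n\in\Z}M_n$ by
$$M_0=\g_0,\qquad M_n=\g_1^{\otimes n},\qquad M_{-n}=\g_{-1}^{\otimes n}\qquad(n\ge1).$$
The local part of $M$ is $\Gamma$. Below, $\e$ stands for $1$ or $-1$.

\begin{prop}\label{prop-M}\hfill

{\rm 1)} There is a graded $\Gamma$-module structure on $M$ such that
\begin{align}
x\cdot y&=[x,y] &&\text{if } x,y\in\Gamma \text{ and } [x,y] \text{ is defined},\tag{a}\\
x\cdot m&=x\otimes m &&\text{if } x\in\g_\e,\ m\in M_{\e n},\ n\ge1.\tag{b}
\end{align}
In particular $M$ is generated by its local part.

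{\rm 2)} Let $N$ be a $\Gamma$-module and let $f:\Gamma\to N$ be a linear map such that $f([x,y])=x\cdot f(y)$ whenever $[x,y]$ is defined. Then $f$ extends uniquely to a module map $\hat f:M\to N$. If $N$ is graded and $f$ preserves degrees, so does $\hat f$.
\end{prop}

\begin{proof}
1) Let $\g_0$ act on each $M_n$ in the natural way. Rules (a) and (b) leave undefined only the action of $\g_{-\e}$ on $M_{\e(n+1)}=\g_\e\otimes M_{\e n}$ for $n\ge1$. We define it by induction on $n$:
\begin{equation}
y\cdot(x\otimes m)=x\cdot(y\cdot m)+[y,x]\cdot m\qquad(y\in\g_{-\e},\ x\in\g_\e,\ m\in M_{\e n}).\tag{c}
\end{equation}
All the maps $\g_i\otimes M_n\to M_{n+i}$ are $\g_0$-equivariant. This is clear for $i=0$ and for (a) and (b), and (c) is a sum of composites of maps already known to be equivariant. Equivariance is exactly the relation
$$[x,y]\cdot m=x\cdot(y\cdot m)-y\cdot(x\cdot m)$$
for $x\in\g_0$. The remaining case is $x\in\g_1$, $y\in\g_{-1}$. For $m\in M_n$ with $n\neq0$, the relation is then rule (c). For $m\in M_0$ it reads $[[x,y],m]=[x,[y,m]]-[y,[x,m]]$, which is the equivariance of the bracket $\g_1\otimes\g_{-1}\to\g_0$.

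2) Rule (b) forces the inductive definition $\hat f(x\otimes m)=x\cdot\hat f(m)$, which gives uniqueness and the assertion on degrees. The map $\hat f$ commutes with $\g_0$, because $f$ and the action maps $\g_\e\otimes N\to N$ do. It respects (a) by hypothesis and (b) by definition. In (c) we may assume inductively that $\hat f(y\cdot m)=y\cdot\hat f(m)$, and $x$ acts on $y\cdot m$ by (a) or (b). Hence
$$\hat f(y\cdot(x\otimes m))=x\cdot(y\cdot\hat f(m))+[y,x]\cdot\hat f(m)=y\cdot(x\cdot\hat f(m))=y\cdot\hat f(x\otimes m).$$
So $\hat f$ is a module map.
\end{proof}

\subsection{The product on $M$}\hfill

Any homomorphism $p$ from $\Gamma$ to a Lie algebra $\lie$ satisfies the hypothesis of Proposition \ref{prop-M} 2). Its extension $\hat p:M\to\lie$ is given on $\g_\e^{\otimes n}$ by
\begin{equation}\label{eq-hat}
\hat p(x_1\otimes\dots\otimes x_n)=[p(x_1),[\dots,[p(x_{n-1}),p(x_n)]\dots]].
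\end{equation}
In particular the action $\Gamma\to\gl(M)$ extends to a map $\lambda:M\to\gl(M)$. We set
$$a\cdot b=\lambda(a)b\qquad(a,b\in M).$$
This product extends the action of $\Gamma$. By \eqref{eq-hat}, $M_i\cdot M_j\subset M_{i+j}$, and each $\lambda(a)$ belongs to the Lie algebra generated by $\lambda(\Gamma)$.

\begin{lemma}\label{lem-product}\hfill

{\rm 1)} For every homomorphism $p:\Gamma\to\lie$ we have $\hat p(a\cdot b)=[\hat p(a),\hat p(b)]$. In particular $\lambda(a\cdot b)=[\lambda(a),\lambda(b)]$, that is
\begin{equation}\label{eq-Leibniz}
a\cdot(b\cdot c)=(a\cdot b)\cdot c+b\cdot(a\cdot c).
\end{equation}

{\rm 2)} Let $\h$ be a graded Lie algebra with local part $\Gamma$. The extension $\pi:M\to\h$ of the inclusion is surjective, and its kernel is a graded submodule with zero local part.
\end{lemma}

\begin{proof}
1) The pairs $(D,u)$ such that $\hat p\circ D=\ad u\circ\hat p$ form a Lie subalgebra of $\gl(M)\times\lie$. It contains $(\lambda(x),p(x))$ for $x\in\Gamma$, since $\hat p$ is a module map. By \eqref{eq-hat} it contains $(\lambda(a),\hat p(a))$ for all $a\in M$.

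2) By 1), the image of $\pi$ is a subalgebra containing $\Gamma$, so it is $\h$. The assertion on the kernel holds because $\pi$ preserves degrees and is the identity on $\Gamma$.
\end{proof}

The product on $M$ need not be anticommutative, but the defect lies outside the local part.

\begin{lemma}\label{lem-S}
The elements $s(a,b)=a\cdot b+b\cdot a$ span a graded submodule $S$ of $M$ with zero local part.
\end{lemma}

\begin{proof}
The space $S$ is graded, and it is a submodule because \eqref{eq-Leibniz} gives
\begin{equation}\label{eq-s}
x\cdot s(a,b)=s(x\cdot a,b)+s(a,x\cdot b)\qquad(x\in\Gamma).
\end{equation}
Lemma \ref{lem-product} 1) shows that $\lambda(S)=0$. So $z\in S_{\pm1}$ implies $z\otimes z=z\cdot z=0$, and hence $z=0$. Likewise $[S_0,\g_1]=0$, which finishes the proof if $\g_1$ is a faithful $\g_0$-module.

In general, let $s_0(a,b)$ be the component of $s(a,b)$ in $M_0$. For $x\in\g_i$ and $z\in S_{-i}$ we have $x\cdot z=[x,z]=-z\cdot x=0$. Taking components of degree $0$ in \eqref{eq-s}, we see that $s_0:M\times M\to\g_0$ is an invariant pairing. It vanishes on $\Gamma\times\Gamma$, since the bracket of $\Gamma$ is anticommutative. By Lemma \ref{lem-pairing}, $s_0=0$, and so $S_0=0$.
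\end{proof}

\section{The quadratic graded Lie algebra of a triplet $(\g_0,B_0,\rho)$}

\subsection{The local part}\hfill

We keep the terminology of \cite{Ru}.

\begin{definition}\hfill

1) A \emph{fundamental triplet} $T=(\g_0,B_0,\rho)$ consists of a finite dimensional Lie algebra $\g_0$, a non-degenerate symmetric invariant form $B_0$ on it, and a representation $\rho$ of $\g_0$ on a finite dimensional space $V$.

2) An \emph{isomorphism} $T\to T'$ is a pair $(A,\gamma)$, where $A:\g_0\to\g_0'$ is an isometric isomorphism of Lie algebras and $\gamma:V\to V'$ is a linear bijection such that $\gamma(U.X)=A(U).\gamma(X)$ for $U\in\g_0$, $X\in V$.

3) An \emph{isomorphism of quadratic graded Lie algebras} is an isomorphism of graded Lie algebras which preserves the forms.
\end{definition}

Given $T$, let $\g_1=V$, let $\g_{-1}=V^*$ be the contragredient module, and put $\Gamma_T=V^*\oplus\g_0\oplus V$. For $X\in V$ and $Y\in V^*$, define $[X,Y]\in\g_0$ by
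\begin{equation}\label{eq-bracket}
B_0([X,Y],U)=Y(U.X)\qquad(U\in\g_0).
\end{equation}
This is the bracket of \cite{Ru}, Theorem 3.1.2; see also \cite{Fa} and \cite{JLW}, section 3. Extend $B_0$ to a non-degenerate symmetric form $B$ on $\Gamma_T$ by setting $B(X,Y)=Y(X)$, and $B(\g_i,\g_j)=0$ for $i+j\ne0$.

\begin{lemma}\label{lem-local}\hfill

{\rm 1)} $\Gamma_T$ is a local Lie algebra. For homogeneous $x,y,z\in\Gamma_T$ whose degrees add up to $0$, we have
\begin{equation}\label{eq-inv}
B([x,y],z)=-B(y,[x,z]).
\end{equation}

{\rm 2)} If $(\g,B)$ is a quadratic graded Lie algebra, then $T(\g)=(\g_0,B|_{\g_0},\g_1)$ is a fundamental triplet, and the local Lie algebra $\Gamma(\g)$ is isometrically isomorphic to $\Gamma_{T(\g)}$.
\end{lemma}

\begin{proof}
1) The bracket \eqref{eq-bracket} is the composite of the map $V\otimes V^*\to\g_0^*$ given by $\rho$ and the isomorphism $\g_0^*\simeq\g_0$ given by $B_0$. Both are equivariant, so $\Gamma_T$ is a local Lie algebra.

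The expression $t(x,y,z)=B([x,y],z)$ is skew in $x,y$. To prove \eqref{eq-inv} it is therefore enough to see that $t$ is unchanged by cyclic permutations. On $\g_0$ this is the invariance of $B_0$. Otherwise the arguments are, in some order, $U\in\g_0$, $X\in V$ and $Y\in V^*$, and by the definitions
$$t(U,X,Y)=t(X,Y,U)=t(Y,U,X)=Y(U.X).$$

2) The form $B$ is non-degenerate on $\g_0$ and identifies $\g_{-1}$ with $\g_1^*$. Invariance gives $B([U,Y],X)=-B(Y,[U,X])$ and $B([X,Y],U)=B(Y,[U,X])$. These identities say that $\g_{-1}$ is the contragredient module and that \eqref{eq-bracket} holds.
\end{proof}

\subsection{The invariant form and the graded Lie algebra}\hfill

\begin{theorem}\label{th-existence}
Let $T$ be a fundamental triplet and let $M=M(\Gamma_T)$.

{\rm 1)} The form $B$ on $\Gamma_T$ extends to a symmetric invariant pairing $B:M\times M\to\C$.

{\rm 2)} Let $R$ be its radical. The product of $M$ and the form $B$ make
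$$\g(T)=M/R$$
a quadratic graded Lie algebra with local part $\Gamma_T$.
\end{theorem}

\begin{proof}
1) For $x\in\g_i$, let $f(x)=B(x,\,\cdot\,)\in\g_{-i}^*=(M^*)_i$. Identity \eqref{eq-inv} says that $f([x,y])=x\cdot f(y)$ whenever $[x,y]$ is defined. By Proposition \ref{prop-M}, $f$ extends to a module map $\hat f:M\to M^*$ which preserves degrees. Thus $B(a,b)=\hat f(a)(b)$ is an invariant pairing. It is symmetric by Lemma \ref{lem-pairing} 1), applied to $B(a,b)-B(b,a)$.

2) The operators in $\lambda(\Gamma_T)$ are skew for $B$. Hence so are all the $\lambda(a)$:
\begin{equation}\label{eq-skew}
B(a\cdot b,c)=-B(b,a\cdot c)\qquad(a,b,c\in M).
\end{equation}
It follows that $M\cdot R\subset R$. By Lemma \ref{lem-S} and Lemma \ref{lem-pairing} 2), $a\cdot b+b\cdot a\in R$ for all $a,b$. So $R$ is a two-sided ideal, and the product induced on $M/R$ is anticommutative. Identity \eqref{eq-Leibniz} becomes the Jacobi identity.

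The space $R$ is graded, and its local part is zero because $B$ is non-degenerate on $\Gamma_T$. Hence $M/R$ has local part $\Gamma_T$, which generates it by rule (b). The induced form is non-degenerate by the definition of $R$, and invariant by \eqref{eq-skew}.
\end{proof}

\begin{example}
In degree $2$, the definition of $B$ and rule (c) give
\begin{align*}
B(X_1\otimes X_2,Y_1\otimes Y_2)&=-B(X_2,X_1\cdot(Y_1\otimes Y_2))\\
&=B_0([X_1,Y_1],[X_2,Y_2])-B_0([X_1,Y_2],[X_2,Y_1]).
\end{align*}
So $\g(T)_2$ is the quotient of $V\otimes V$ by the kernel of this pairing. The kernel visibly contains the symmetric tensors.
\end{example}

\subsection{Minimality and extension of isomorphisms}\hfill

\begin{prop}\label{prop-minimal}
Let $(\g,B)$ be a quadratic graded Lie algebra, let $\h$ be a graded Lie algebra, and let $\varphi:\Gamma(\h)\to\Gamma(\g)$ be a surjective morphism.

{\rm 1)} The map $\varphi$ extends uniquely to a morphism $\Phi:\h\to\g$, and $\Phi$ is surjective. In particular $\g$ is minimal.

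{\rm 2)} If $(\h,B')$ is quadratic and $\varphi$ preserves the forms, then $\Phi$ is an isomorphism of quadratic graded Lie algebras.
\end{prop}

\begin{proof}
Put $\Gamma=\Gamma(\h)$. Through $\varphi$, the algebra $\g$ is a graded $\Gamma$-module. This module is generated by its local part because $\varphi$ is surjective.

1) Consider the maps $\pi:M(\Gamma)\to\h$ and $\hat\varphi:M(\Gamma)\to\g$ of Lemma \ref{lem-product}. The space $\hat\varphi(\ker\pi)$ is a graded submodule of $\g$ with zero local part. By Lemma \ref{lem-pairing} 2) it is orthogonal to $\g$, so it is zero. As $\pi$ is surjective, $\hat\varphi=\Phi\circ\pi$ for a linear map $\Phi$ which extends $\varphi$ and preserves degrees. By Lemma \ref{lem-product} 1), $\Phi$ preserves brackets. It is unique and surjective because $\h$ and $\g$ are generated by their local parts.

2) The map $(a,b)\mapsto B(\Phi(a),\Phi(b))-B'(a,b)$ is an invariant pairing on $\h\times\h$ which vanishes on $\Gamma\times\Gamma$. By Lemma \ref{lem-pairing} 1) it is zero. So $\Phi$ preserves the forms, and it is injective because $B'$ is non-degenerate.
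\end{proof}

\subsection{Transitivity}\hfill

Following Kac, a graded Lie algebra $\g$ is called \emph{transitive} if, for all $i\ge0$ and $\e=\pm1$, no non-zero element of $\g_{\e i}$ commutes with $\g_{-\e}$. We write $\langle\g_0.V\rangle$ for the span of the vectors $U.X$. The orthogonality argument below appears in \cite{Ru}, Proposition 3.4.3, for $i=1$, and in \cite{Sa2}, section 1.2, for $i\ge2$.

\begin{prop}\label{prop-transitive}
Let $(\g,B)$ be a quadratic graded Lie algebra and let $V=\g_1$. Then $\g$ is transitive if and only if
\begin{equation}\label{eq-transitive}
V \text{ is a faithful $\g_0$-module},\qquad\langle\g_0.V\rangle=V,\qquad\langle\g_0.V^*\rangle=V^*.
\end{equation}
\end{prop}

\begin{proof}
For $i=0$, transitivity asks that $V$ and $\g_{-1}\simeq V^*$ be faithful, and these two modules have the same kernel.

Let $i\ge1$. Since $B([x,y],z)=B(x,[y,z])$, an element $x\in\g_{\e i}$ commutes with $\g_{-\e}$ if and only if it is orthogonal to $[\g_{-\e},\g_{-\e(i-1)}]$. So the condition in degree $\e i$ is equivalent to
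$$[\g_{-\e},\g_{-\e(i-1)}]=\g_{-\e i}.$$
For $i\ge2$ this always holds, by \eqref{eq-hat} and the surjectivity of $\pi:M(\Gamma(\g))\to\g$. For $i=1$ it gives the last two conditions in \eqref{eq-transitive}.
\end{proof}

\subsection{The bijection}\hfill

\begin{theorem}\label{th-bijection}\hfill

{\rm 1)} For every fundamental triplet $T$ we have $\g(T)=\g_{min}(\Gamma_T)$. The form $B$ is the only invariant form on this algebra which extends the form of $\Gamma_T$ and satisfies $B(\g_i,\g_j)=0$ for $i+j\neq0$. It is symmetric and non-degenerate.

{\rm 2)} The map $T\mapsto(\g_{min}(\Gamma_T),B)$ induces a bijection from the isomorphism classes of fundamental triplets onto the isomorphism classes of quadratic graded Lie algebras.

{\rm 3) (\cite{Ru}, Theorem 3.5.4)} It restricts to a bijection from the classes of triplets satisfying \eqref{eq-transitive} onto the classes of transitive quadratic graded Lie algebras.
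\end{theorem}

\begin{proof}
1) This follows from Theorem \ref{th-existence}, Proposition \ref{prop-minimal} 1) and Lemma \ref{lem-pairing} 1).

2) Isomorphic quadratic graded Lie algebras have isomorphic triplets, so $\g\mapsto T(\g)$ is defined on classes. This map is surjective, since $T(\g(T))=T$.

To see that it is injective, let $(A,\gamma):T(\h)\to T(\g)$ be an isomorphism. By transport of structure, $({}^t\gamma^{-1},A,\gamma)$ is an isometric isomorphism $\Gamma_{T(\h)}\to\Gamma_{T(\g)}$. By Lemma \ref{lem-local} 2) it gives an isometric isomorphism $\Gamma(\h)\to\Gamma(\g)$. By Proposition \ref{prop-minimal} 2) the latter extends to an isomorphism of quadratic graded Lie algebras.

Hence $\g\mapsto T(\g)$ is a bijection on classes, and its inverse is $T\mapsto\g(T)$.

3) Apply Proposition \ref{prop-transitive}.
\end{proof}

\begin{rem}
The same argument proves Kac's extension theorem for forms (\cite{Kac1}, Proposition 7). Let $\h$ be any graded Lie algebra. Let $B$ be a symmetric form on $\Gamma(\h)$ which satisfies \eqref{eq-inv} and for which $B(\h_i,\h_j)=0$ when $i+j\ne0$. The proof of Theorem \ref{th-existence} 1) does not use non-degeneracy, so $B$ extends to $M(\Gamma(\h))$. By Lemma \ref{lem-pairing} 2), the kernel of $\pi$ lies in the radical. Hence $B$ descends to $\h$, where it is invariant by \eqref{eq-skew} and unique by Lemma \ref{lem-pairing} 1).
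\end{rem}

\begin{thebibliography}{99}

\bibitem{APS} I. Angiono, J. Plavnik, G. Sanmarco, \emph{Contragredient Lie algebras in symmetric categories}, arXiv:2401.02915.

\bibitem{Fa} J. R. Faulkner, \emph{On the geometry of inner ideals}, J. Algebra \textbf{26} (1973), 1--9.

\bibitem{JLW} E. Jurisich, J. Lepowsky, R. L. Wilson, \emph{Realizations of the Monster Lie algebra}, Selecta Math. (N.S.) \textbf{1} (1995), 129--161; arXiv:hep-th/9408037.

\bibitem{Kac1} V. G. Kac, \emph{Simple irreducible graded Lie algebras of finite growth}, Math. USSR Izv. \textbf{2} (1968), 1271--1311.

\bibitem{Kac2} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{LP} J.-L. Loday, T. Pirashvili, \emph{Universal enveloping algebras of Leibniz algebras and (co)homology}, Math. Ann. \textbf{296} (1993), 139--158.

\bibitem{Ru} H. Rubenthaler, \emph{Minimal graded Lie algebras and representations of quadratic algebras}, arXiv:1410.0031.

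\bibitem{Sa1} N. Sasano, \emph{Lie algebras constructed with Lie modules and their positively and negatively graded modules}, Osaka J. Math. \textbf{54} (2017), 533--568; arXiv:1603.07437.

\bibitem{Sa2} N. Sasano, \emph{Contragredient Lie algebras and Lie algebras associated with a standard pentad}, arXiv:1604.02225.

\bibitem{Sh} N. N. Shapovalov, \emph{On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra}, Funct. Anal. Appl. \textbf{6} (1972), 307--312.

\end{thebibliography}

\end{document}
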